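# Convexification Settles the Growth of Revenue with Menu Size

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller offers $k\ge 2$ goods to an additive buyer whose values may be arbitrarily correlated. The seller posts a menu of at most $m$ priced lotteries. We ask how much more such a menu can earn than the best single price for the bundle of all goods.

Hart and Nisan [HN19] showed that the worst-case ratio lies between $\Omega(m^{1/7})$ and $m$. We close this gap: the ratio is $\Theta(m^{(k-1)/(k+1)})$, with constants that depend on neither $k$ nor $m$. For two goods it is $\Theta(m^{1/3})$.

More generally, for every distribution of the bundle value and every menu size, we determine the largest possible revenue up to an absolute constant. This gives the tight ratio $\Theta((\log H)^{(k-1)/(k+1)})$ for unrestricted menus and values in $[1,H]$. The method also applies to unit-demand buyers. We convexify the prices, as in a recent approach to data pricing [CGSS26], and then discretize them. This turns a menu into a chain of convex sets, whose growth we control through their volumes and the volumes of their polars.

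## 1 Introduction

A seller of several goods can offer them individually, in bundles, in fractions, or through lotteries. A longer list of options distinguishes better between buyers, but it is harder to design and to communicate. A basic task for the theory of pricing is to say what the extra options are worth.

We study a monopolist with $k$ goods and a single buyer, whose values are drawn from a known joint distribution. The best menu with one entry is a price for the grand bundle. Our question is "By what factor can a menu with $m$ entries outearn a single price?"

Hart and Nisan took up this question in the paper that introduced menu-size complexity [HN19], which first appeared in 2013. They proved that for every $k\ge2$ the worst-case factor is at least $\Omega(m^{1/7})$ and at most $m$. For larger $k$, a construction of Briest, Chawla, Kleinberg and Weinberg [BCKW15] improves the lower exponent to $(k-3)/(k-1)$. To our knowledge, the right exponent was not known for any $k\ge 2$, and no sublinear upper bound was known even for two goods.

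We show that the exponent is $(k-1)/(k+1)$. Our upper and lower bounds match up to an absolute constant, so they also cover the case where the number of goods grows with the menu.

We state our convexification step in the form used by Chaudhury, Garg, Sharma and Song [CGSS26], who study the pricing of datasets. They replace an arbitrary pricing function by its convex envelope and then discretize it, in order to compute optimal prices. We use convexification and a different discretization to bound what any prices can earn. After convexification, the allocations affordable at a given budget form a convex set. After discretization, these sets form a chain, and a buyer can pay a large share of her value only where the chain takes a large step. We prove a sharp limit on the step sizes of such a chain.

### 1.1 Our Model

There are $k\ge2$ goods. A *type* is a vector $x\in\mathbb R^k_{\ge0}$, and its *bundle value* is $|x|:=\sum_\ell x_\ell$. An *allocation* $q\in[0,1]^k$ gives the probability of receiving each good. A buyer of type $x$ who receives $q$ and pays $s$ has utility $x\cdot q-s$. Her type is a random vector $X$ with an arbitrary distribution.

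**Mechanisms and menus.** A *mechanism* is a measurable map $x\mapsto(q(x),s(x))\in[0,1]^k\times\mathbb R_{\ge0}$ such that
$$x\cdot q(x)-s(x)\ \ge\ \max\{0,\ x\cdot q(y)-s(y)\}\qquad\text{for all types }x,y. \tag{1}$$
Its *menu* is the set of pairs $(q(x),s(x))$ other than the null entry $(0,0)$. Its *menu size* is the number of these pairs.

**The bundling gap.** Let $\mathrm{Rev}_m(X)$ be the supremum of $\mathbb E[s(X)]$ over mechanisms of menu size at most $m$. We write $m=\infty$ when there is no restriction, and set $\mathrm{Rev}:=\mathrm{Rev}_\infty$. The revenues from bundling and from selling separately are
$$\mathrm{BRev}(X):=\sup_{p\ge 0}\,p\Pr[|X|\ge p],\qquad \mathrm{SRev}(X):=\sum_{\ell=1}^k\sup_{p\ge0}\,p\Pr[X_\ell\ge p].$$
The *bundling gap* for menu size $m$ is the supremum of $\mathrm{Rev}_m(X)/\mathrm{BRev}(X)$ over all $X$ with $0<\mathrm{BRev}(X)<\infty$.

Throughout the paper,
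$$\alpha:=\frac{k-1}{k+1},\qquad \gamma:=\frac{k+1}{2},\qquad\text{so that}\qquad \alpha+\frac1\gamma=1 .$$

### 1.2 Our Contributions

Our main result determines the bundling gap. We have not optimized the constants.

**Theorem 1 (Bundling gap).** *Let $k\ge2$.*

1. *For every $X$ and every finite $m\ge1$, we have $\mathrm{Rev}_m(X)\le450\,m^\alpha\,\mathrm{BRev}(X)$.*
2. *There is an $X$ with $\mathrm{BRev}(X)=1$ and $\mathrm{SRev}(X)\le2$ such that $\mathrm{Rev}_m(X)\ge m^\alpha/8800$ for all finite $m\ge1$.*

The proof gives several further results.

1. **Structure of payments:** In every mechanism, the payment is dominated by a step function of the bundle value, whose normalized step heights have bounded $\ell_\gamma$ norm (Theorem 2).

2. **A matching construction:** Conversely, every finite sequence of heights with small enough $\ell_\gamma$ norm can be collected by some menu (Theorem 4).

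3. **A formula for every bundle distribution:** Given the distribution of $|X|$, the largest possible value of $\mathrm{Rev}_m(X)$ is, up to a constant, an explicit expression in that distribution (Theorem 5). This yields tight gaps for bounded values and for bounded supports (Corollary 1).

4. **Unit-demand buyers:** The same exponent governs menus of lotteries for a buyer who wants only one good (Theorem 6).

### 1.3 Related Work

The closest earlier works are [BCKW15, HN19], which show that lotteries can outearn deterministic prices by an unbounded factor. Both build hard distributions from sequences of allocations in which each term beats its predecessors in some direction. Hart and Nisan also express the worst-case gap of a fixed mechanism through the least bundle value at which each payment is made. Psomas, Schvartzman and Weinberg [PSW22] show that any large gap requires such a sequence, by grouping prices into powers of two. We use all of these ideas. What we add is the exact condition, up to a constant, under which these sequences exist.

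Another line of work asks how large a menu must be to come within $\varepsilon$ of the optimum, for bounded or independent values [DHN14, BGN17, Gon18]. For independent values, the better of bundling and selling separately already earns a constant fraction of the optimum [BILW20]; see [GH26] for recent constants. For correlated values, allowing the buyer to purchase several entries limits the advantage of complex menus [CTT19].

Convex price functions also appear in the study of monotonic mechanisms [BHN22]. Our geometric argument pairs a cap of a convex body with a cap of its polar. This idea comes from work on approximating convex bodies by polytopes [NNR20, AAFM22, AFM23]. Appendix B gives a closer comparison.

## 2 Technical Overview

This section states the intermediate results and derives Theorem 1 from them. The remaining proofs are in Appendices A and C.

### 2.1 Notation

The *support function* of a non-empty compact set $Q\subset\mathbb R^k$ is $h_Q(x):=\max_{q\in Q}x\cdot q$. For a non-negative sequence $\rho$, we write $\|\rho\|_\gamma:=(\sum_j\rho_j^\gamma)^{1/\gamma}$. A *balanced direction* is a type $x$ with $|x|=1$ whose coordinates all lie in $[\frac1{2k},\frac2k]$.

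### 2.2 Structural Theorem

All of our upper bounds follow from one statement about mechanisms, which involves no distribution.

**Theorem 2 (Structural Theorem).** *Consider a mechanism of menu size at most $m\le\infty$. There are a set $J\subseteq\mathbb Z$ of at most $m$ elements and positive numbers $(\rho_j)_{j\in J}$ with $\|\rho\|_\gamma\le450$ such that, for every type $x$,*
$$s(x)\ \le\ \sum_{j\in J}\rho_j\,2^j\,\mathbf 1\big[|x|\ge2^j\big].$$

The right side is the payment under a combination of bundle prices, in which price $2^j$ has weight $\rho_j$. For a single good, Myerson's theory [Mye81] says that every mechanism is a mixture of posted prices, so the weights are bounded in $\ell_1$. With $k$ goods, they are bounded in $\ell_{(k+1)/2}$.

#### 2.2.1 Step 1: Convexification

**Definition 1 (Affordable sets).** Given a mechanism, let $E$ be the closed convex hull of its menu and the null entry. For a budget $b\ge0$, the *affordable set* is
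$$F(b):=\{q:\ (q,s)\in E\text{ for some }s\le b\}.$$

Thus $F(b)$ consists of the allocations that cost at most $b$ under the convex envelope of the prices. As in [CGSS26], a buyer with linear values has no reason to change her choice when the prices are convexified. This lets us bound her payment using the affordable sets alone.

**Lemma 1 (Convexification).** *The sets $F(b)$ are compact convex subsets of $[0,1]^k$ that contain $0$ and increase with $b$. For every type $x$, every $b\ge0$ and every $b'\ge s(x)$,*
$$h_{F(b')}(x)-h_{F(b)}(x)\ \ge\ s(x)-b .$$

*Proof.* The set $F(b)$ is the projection of the compact convex set $E\cap([0,1]^k\times[0,b])$, which contains $(0,0)$. This gives the first claim.

By (1), the inequality $x\cdot q-s\le x\cdot q(x)-s(x)$ holds for every menu entry $(q,s)$ and for the null entry. It defines a closed half-space, so it holds on all of $E$. Hence $h_{F(b)}(x)\le x\cdot q(x)-s(x)+b$. Finally, $q(x)\in F(b')$ gives $h_{F(b')}(x)\ge x\cdot q(x)$. ∎

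#### 2.2.2 Step 2: Discretization

We now keep only the budgets that are powers of two. Suppose that type $x$ pays between $2^i$ and $2^{i+1}$. By Lemma 1, the support function at $x$ rises by at least $2^{i-1}$ between $F(2^{i-1})$ and $F(2^{i+1})$. Relative to $|x|$, this step is at least a quarter of the share of her bundle value that the buyer pays.

Different steps may point in different directions, so their sum need not be bounded. The next theorem shows that their $\ell_\gamma$ norm is.

**Theorem 3 (Chain bound).** *Let $B$ be the unit ball of $\ell_\infty$ or of $\ell_1$ in $\mathbb R^k$. Let $0\in Q_0\subseteq Q_1\subseteq\dots\subseteq Q_n\subseteq B$ be compact convex sets. Suppose that for each $t\in\{1,\dots,n\}$, a vector $x_t\neq0$ and a number $\delta_t>0$ satisfy*
$$h_{Q_t}(x_t)-h_{Q_{t-1}}(x_t)\ \ge\ \delta_t\,h_B(x_t).$$
*Then $\|\delta\|_\gamma\le28$.*

The proof is in Appendix C. To see the idea, consider the thickened sets $B+Q_t$. A step of size $\delta$ at a flat face adds much volume, while a step at a sharp corner may add very little. For the volume lost by the polar body, the situation is reversed. We show that the product of the two changes is always at least of order $\delta^{k+1}$. Both changes telescope along the chain, so the Cauchy–Schwarz inequality bounds $\sum_t\delta_t^{(k+1)/2}$.

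#### 2.2.3 Combining the Steps

For each price range $[2^i,2^{i+1})$, we select a type that pays a price in this range and has roughly the least bundle value among such types. The even values of $i$ give one chain, and the odd values give another. Applying Theorem 3 to both chains proves Theorem 2. Appendix A.1 has the details.

### 2.3 Building a Matching Menu Greedily

The structural theorem has a converse.

**Theorem 4 (Realization).** *Let $J\subset\mathbb Z$ be finite, and let $(\rho_j)_{j\in J}$ be positive numbers with $\|\rho\|_\gamma\le1/2200$. There are balanced directions $(x_j)_{j\in J}$ and a mechanism of menu size at most $|J|$ such that*
$$s(v\,x_j)\ \ge\ \rho_j2^j\qquad\text{for all }j\in J\text{ and }v\ge2^j .$$

We build the entries in order of price. Each new allocation is placed in a direction where the current support function is lowest. A step of size $\delta$ in such a direction changes the support function only within an angle of about $\sqrt\delta$. Its average therefore rises by only about $\delta\cdot\delta^{(k-1)/2}=\delta^\gamma$, which keeps the allocations inside the cube. The proof is in Appendix A.2.

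### 2.4 Bundling Gap

*Proof of Theorem 1.* For part 1, take expectations in Theorem 2 and apply Hölder's inequality:
$$\mathbb E[s(X)]\le\sum_{j\in J}\rho_j\,2^j\Pr[|X|\ge2^j]\le \mathrm{BRev}(X)\sum_{j\in J}\rho_j\le450\,m^\alpha\,\mathrm{BRev}(X).$$

For part 2, partition $\{0,1,2,\dots\}$ into blocks of sizes $1,2,4,\dots$. To a block of size $N$, apply Theorem 4 with all weights equal to $N^{-1/\gamma}/2200$. This gives a balanced direction $x_j$ for every $j\ge0$, and one mechanism for every block.

Let $X=2^jx_j$ with probability $2^{-j-1}$. Then $\Pr[|X|\ge2^j]=2^{-j}$, so $\mathrm{BRev}(X)=1$. Each coordinate of $X$ is at most $2|X|/k$, so $\mathrm{SRev}(X)\le2$.

Given $m$, take the block whose size satisfies $m/2<N\le m$. From the types of that block alone, its mechanism earns at least
$$N\cdot\frac{N^{-1/\gamma}}{2200}\cdot\frac12=\frac{N^\alpha}{4400}\ge\frac{m^\alpha}{8800}. \qquad ∎$$

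The best deterministic mechanism earns between $\mathrm{BRev}(X)$ and $\mathrm{Rev}_{2^k-1}(X)$. So for fixed $k$, the worst-case advantage of $m$ lotteries over all deterministic mechanisms also has order $m^\alpha$.

The same tools apply to any prescribed distribution of the bundle value. For a non-negative random variable $V$, define
$$w_j:=2^j\Pr[2^j\le V<2^{j+1}],\qquad W_m(V):=\sup_{J}\Big(\sum_{j\in J}w_j^{1/\alpha}\Big)^{\alpha},$$
where $J$ ranges over the finite subsets of $\mathbb Z$ with at most $m$ elements.

**Theorem 5 (Prescribed bundle distribution).** *For every $V$, every $k\ge2$ and every $m\le\infty$,*
$$\frac{W_m(V)}{2200}\ \le\ \sup_{X:\ |X|\sim V}\mathrm{Rev}_m(X)\ \le\ 900\,W_m(V).$$

For two goods, $W_\infty$ is the $\ell_3$ norm of $w$. As $k$ grows, it approaches the $\ell_1$ norm, which is within a factor of two of the full surplus $\mathbb E[V]$.

**Corollary 1.** *The following hold with absolute constants.*

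1. *Every $X$ satisfies $\mathrm{Rev}(X)\le900\,(\mathbb E|X|)^{\alpha}\,\mathrm{BRev}(X)^{1-\alpha}$.*
2. *Over distributions on $[1,H]^k$ with $H\ge4$, the supremum of $\mathrm{Rev}/\mathrm{BRev}$ is $\Theta((\log H)^\alpha)$.*
3. *Over distributions supported on at most $n$ types, the supremum of $\mathrm{Rev}/\mathrm{BRev}$ is $\Theta(n^\alpha)$.*

Both results are proved in Appendix A.3.

Finally, consider a *unit-demand* buyer, as in [BCKW15]. Allocations must now satisfy $\sum_\ell q_\ell\le1$. The counterpart of bundling is a uniform price for any one good, which earns $\mathrm{URev}(X):=\sup_p p\Pr[\max_\ell X_\ell\ge p]$.

**Theorem 6 (Unit demand).** *For a unit-demand buyer, the supremum of $\mathrm{Rev}_m/\mathrm{URev}$ is $\Theta(m^\alpha)$, with absolute constants. For fixed $k$, the same order holds against optimal item prices.*

The proof is in Appendix A.4.

## A Details on the Revenue Bounds

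**Organization.** Appendices A.1 and A.2 prove the structural theorem and its converse. Appendix A.3 treats prescribed bundle distributions, and Appendix A.4 treats unit demand. The two geometric inputs, Theorem 3 and Lemma 5, are proved independently in Appendix C.

### A.1 Proof of the Structural Theorem

*Proof of Theorem 2.* For $i\in\mathbb Z$, let $T_i:=\{x:2^i\le s(x)<2^{i+1}\}$, and let $I:=\{i:T_i\ne\emptyset\}$. Different sets $T_i$ use different menu entries, so $I$ has at most $m$ elements.

By (1), every type satisfies $|x|\ge s(x)$. Hence, for $i\in I$, the integer
$$j(i):=\min_{x\in T_i}\lfloor\log_2|x|\rfloor$$
is well defined and is at least $i$. Choose $y_i\in T_i$ attaining the minimum, and put $\delta_i:=2^{i-2-j(i)}$. Since $|y_i|<2^{j(i)+1}$, Lemma 1 gives
$$h_{F(2^{i+1})}(y_i)-h_{F(2^{i-1})}(y_i)\ \ge\ 2^{i-1}\ \ge\ \delta_i|y_i|. \tag{2}$$

Let $i_1<\dots<i_n$ be elements of $I$ of the same parity. Set $Q_0:=\{0\}$ and $Q_t:=F(2^{i_t+1})$. Then $Q_{t-1}\subseteq F(2^{i_t-1})$. For $B=[-1,1]^k$ we have $h_B(y_i)=|y_i|$. So by (2), Theorem 3 applies and gives $\|(\delta_{i_t})_t\|_\gamma\le28$. Taking the supremum over finite subsets, and adding the two parities, we get $\|(\delta_i)_{i\in I}\|_\gamma\le56$.

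Let $J:=\{j(i):i\in I\}$. For $j\in J$, let $i(j)$ be the largest $i\in I$ with $j(i)=j$. It exists because every such $i$ is at most $j$. Define
$$\rho_j:=2^{i(j)+1-j}=8\,\delta_{i(j)} .$$
The indices $i(j)$ are distinct, so $\|\rho\|_\gamma\le448$.

The claimed bound on $s(x)$ is trivial if $s(x)=0$. Otherwise $x\in T_i$ for some $i\in I$. For $j=j(i)$, we then have $|x|\ge2^j$ and $s(x)<2^{i+1}\le2^{i(j)+1}=\rho_j2^j$. ∎

### A.2 The Greedy Construction

We first construct allocations whose steps have prescribed sizes, in a prescribed order.

**Lemma 2.** *Let $\rho_1,\dots,\rho_n>0$ satisfy $\|\rho\|_\gamma\le1/2200$, and let $q_0:=0$. There are allocations $q_1,\dots,q_n\in[0,1]^k$ and balanced directions $x_1,\dots,x_n$ such that*
$$x_t\cdot(q_t-q_{t'})\ge\rho_t\qquad\text{for all }0\le t'<t\le n .$$

*Proof.* Let $Z:=\{y/\|y\|_2:y\in[1,2]^k\}$, a compact subset of the unit sphere. Let $\sigma$ be the distribution of $Y/\|Y\|_2$, where $Y$ is uniform on $[1,2]^k$. Lemma 5 in Appendix C.3 shows that
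$$\sigma\{u'\in Z:u\cdot u'>1-\delta\}\le(550\,\delta)^{(k-1)/2}\qquad\text{for }u\in Z,\ 0<\delta\le1. \tag{3}$$

Put $\delta_t:=4\rho_t$, so that $\|\delta\|_\gamma\le1/550$. We define continuous functions $g_0\le g_1\le\dots\le g_n$ on $Z$, starting with $g_0\equiv1$. At step $t$, let $u_t$ minimize $g_{t-1}$ over $Z$, and set
$$r_t:=g_{t-1}(u_t),\qquad z_t:=(r_t+\delta_t)\,u_t,\qquad g_t(u):=\max\{g_{t-1}(u),\ z_t\cdot u\}.$$
Let $z_0:=0$. For $t'<t$ we have $u_t\cdot z_{t'}\le g_{t-1}(u_t)=r_t$, and therefore
$$u_t\cdot(z_t-z_{t'})\ge\delta_t. \tag{4}$$

Next we bound $r_t$. Since $g_{t-1}\ge r_t$ on $Z$, we have $g_t-g_{t-1}\le\delta_t$ everywhere. This difference can be positive at $u$ only if
$$u_t\cdot u>\frac{r_t}{r_t+\delta_t}\ge1-\delta_t,$$
where we used $r_t\ge1$. Hence (3) gives
$$\int g_n\,d\sigma\ \le\ 1+\sum_t\delta_t(550\,\delta_t)^{(k-1)/2}\ =\ 1+\frac1{550}\sum_t(550\,\delta_t)^\gamma\ \le\ 1+\frac1{550}.$$
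A minimum is at most an average, so $r_t\le1+1/550$. In particular, $r_t+\delta_t\le2$.

Define $q_t:=\sqrt k\,z_t/4$ and $x_t:=u_t/|u_t|$. The coordinates of $u_t$ lie in $[0,2/\sqrt k]$, so $q_t\in[0,1]^k$. The vector $x_t$ equals $y/|y|$ for some $y\in[1,2]^k$, so it is balanced. Finally, $|u_t|\le\sqrt k$ and (4) give $x_t\cdot(q_t-q_{t'})\ge\delta_t/4=\rho_t$. ∎

*Proof of Theorem 4.* Let $p_j:=\rho_j2^j$, and order $J$ by non-decreasing $p_j$. Apply Lemma 2 to the weights in this order, obtaining $q_j$ and $x_j$ for each $j\in J$. Offer the entries $(q_j,p_j)$ and the null entry. Each type takes a best entry, with ties broken first toward the higher price and then by a fixed order. This defines a mechanism of menu size at most $|J|$.

Fix $j\in J$ and $v\ge2^j$. Any entry $(q',p')$ with $p'<p_j$ is null or precedes $j$ in the order. Thus
$$v\,x_j\cdot(q_j-q')\ \ge\ 2^j\rho_j\ =\ p_j\ \ge\ p_j-p' .$$
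So type $vx_j$ weakly prefers entry $j$ to every cheaper entry, and she pays at least $p_j$. ∎

### A.3 Prescribed Bundle Distributions

*Proof of Theorem 5.* Suppose that $|X|$ is distributed as $V$. For each $j$, we have $2^j\Pr[V\ge2^j]=\sum_{r\ge0}2^{-r}w_{j+r}$. By Theorem 2 and Hölder's inequality, any mechanism of menu size at most $m$ satisfies
$$\mathbb E[s(X)]\le\sum_{r\ge0}2^{-r}\sum_{j\in J}\rho_j\,w_{j+r}\le\sum_{r\ge0}2^{-r}\cdot450\,W_m(V)=900\,W_m(V).$$

For the lower bound, we may assume $W_m(V)>0$. Fix a non-empty finite set $J$ of at most $m$ indices with $w_j>0$. Let
$$S:=\sum_{j\in J}w_j^{1/\alpha},\qquad \rho_j:=\frac1{2200}\Big(\frac{w_j^{1/\alpha}}{S}\Big)^{1/\gamma}.$$
Then $\|\rho\|_\gamma=1/2200$. Since $1+1/(\alpha\gamma)=1/\alpha$, we also have $\sum_{j\in J}\rho_jw_j=S^\alpha/2200$.

Take the directions and the mechanism of Theorem 4. Set $X:=Vx_j$ when $2^j\le V<2^{j+1}$ for some $j\in J$, and set $X:=(V/k,\dots,V/k)$ otherwise. Then $|X|=V$, and the mechanism earns at least $\sum_{j\in J}\rho_jw_j$. Taking the supremum over $J$ completes the proof. ∎

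*Proof of Corollary 1.* Let $V=|X|$. Each $w_j$ is at most $\mathrm{BRev}(X)$, and $\sum_jw_j\le\mathbb E|X|$. Therefore
$$\sum_jw_j^{1/\alpha}\le \mathrm{BRev}(X)^{1/\alpha-1}\,\mathbb E|X|,$$
and part 1 follows from Theorem 5.

If $X\in[1,H]^k$, then $\mathrm{BRev}(X)\ge k$, and so
$$\mathbb E|X|=k+\int_k^{kH}\Pr[|X|\ge p]\,dp\le(1+\ln H)\,\mathrm{BRev}(X).$$
With part 1, this gives the upper bound in part 2. If $X$ takes at most $n$ values, then at most $n$ of the $w_j$ are non-zero. So $W_\infty(V)\le n^\alpha\,\mathrm{BRev}(X)$, which gives the upper bound in part 3.

For the lower bounds, let $V$ take the values $1,2,4,\dots,2^{n-1}$, with $\Pr[V\ge2^j]=2^{-j}$ for $0\le j<n$. Then $w_j\ge1/2$ for these $j$. The construction in the preceding proof gives an $X$ with $n$ values, with $\mathrm{BRev}(X)=1$ and $\mathrm{Rev}(X)\ge n^\alpha/4400$. This proves part 3.

The directions are balanced, so the rescaled vector $2kX$ lies in $[1,2^{n+1}]^k$. Rescaling does not change the ratio of revenues. Taking $n=\lfloor\log_2H\rfloor-1\ge\frac13\log_2H$ proves part 2. ∎

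### A.4 Unit-Demand Buyers

*Proof of Theorem 6.* For the upper bound, replace $|x|$ by $\|x\|_\infty$, and let $B$ be the unit ball of $\ell_1$. All affordable sets lie in $B$, we have $h_B(x)=\|x\|_\infty$, and (1) gives $s(x)\le\|x\|_\infty$. These are the only properties of $B$ and $|x|$ used in Appendix A.1. So Theorem 2 holds with $\|x\|_\infty$ in place of $|x|$. As in Theorem 1, it follows that $\mathrm{Rev}_m\le450\,m^\alpha\,\mathrm{URev}$.

For the lower bound, suppose that $\|\rho\|_\gamma\le1/4400$, and apply Lemma 2 to $2\rho$. The allocations $q'_t:=q_t/k$ are feasible for a unit-demand buyer. Let $x'_t:=x_t/\|x_t\|_\infty$. Since $\|x_t\|_\infty\le2/k$, we have $x'_t\cdot(q'_t-q'_{t'})\ge\rho_t$ for $t'<t$. Use these vectors in the proofs of Theorem 4 and Theorem 1(2). This gives an $X$ with $\mathrm{URev}(X)=1$ and $\mathrm{Rev}_m(X)\ge m^\alpha/17600$.

Finally, item prices $p_1,\dots,p_k$ earn at most $\sum_\ell p_\ell\Pr[X_\ell\ge p_\ell]\le k\,\mathrm{URev}(X)$. So the optimal item prices earn between $\mathrm{URev}(X)$ and $k\,\mathrm{URev}(X)$. ∎

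## B Comparison to Packing Techniques

Briest et al. [BCKW15] place their allocations on one sphere. For fixed $k$, a packing of $m$ points has steps of order $m^{-2/(k-1)}$, and their sum has order $m^{(k-3)/(k-1)}$. Hart and Nisan [HN19] use concentric shells, which is what makes two goods enough for an unbounded gap. Lemma 2 refines these constructions. The greedy rule fills the shells evenly, accepts unequal steps in any order, and loses no factor that depends on $k$.

On the upper side, Lemma 4 below is a version of the cap-product estimates of [AAFM22, AFM23], and we include a proof of the form we need. Those papers use such estimates to cover the boundary of one body. We use them to charge the steps of a chain of bodies. The estimates lose a factor exponential in $k$, but this becomes an absolute constant when we take a $(k+1)$-th root.

## C Details on Convex Geometry

Here a *body* is a compact convex set with $0$ in its interior. The *polar* of a body $K$ is $K^\circ:=\{y:x\cdot y\le1\text{ for all }x\in K\}$. Taking polars reverses inclusions.

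### C.1 The Volume Product

We use two published inequalities for bodies in $\mathbb R^d$.

1. If $D=-D$, then $\operatorname{vol}(D)\operatorname{vol}(D^\circ)\ge\pi^d/d!$. This is Kuperberg's explicit form [Kup08] of the Bourgain–Milman inequality [BM87].
2. Every body $A$ satisfies $\operatorname{vol}(A-A)\le\binom{2d}{d}\operatorname{vol}(A)$. This is the Rogers–Shephard inequality [RS57].

**Lemma 3.** *Every body $A\subset\mathbb R^d$ satisfies $\operatorname{vol}(A)\operatorname{vol}(A^\circ)\ge(\pi/4)^d/d!$.*

*Proof.* Let $D:=A-A$. Since $0\in A$, we have $A\subseteq D$ and $A^\circ\supseteq D^\circ$. The second inequality gives $\operatorname{vol}(A)\ge4^{-d}\operatorname{vol}(D)$. Now apply the first inequality to $D$. ∎

### C.2 Chains of Convex Sets

**Lemma 4 (One step).** *Let $K\subsetneq L$ be bodies in $\mathbb R^k$. Let $\lambda>1$ be the least number with $L\subseteq\lambda K$, and let $\theta:=1-1/\lambda$. Then*
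$$\big(\operatorname{vol}L-\operatorname{vol}K\big)\big(\operatorname{vol}K^\circ-\operatorname{vol}L^\circ\big)\ \ge\ \frac{(\pi/4)^{k-1}}{k\cdot k!}\;\theta^{k+1}.$$

*Proof.* By the minimality of $\lambda$, there is a $z\in L$ such that $z/\lambda$ lies on the boundary of $K$. Take a supporting hyperplane of $K$ at $z/\lambda$. It does not pass through $0$.

An invertible linear map multiplies volumes by the absolute value of its determinant, and divides polar volumes by the same number. So it leaves both sides of the claim unchanged. We may therefore assume that $z=\lambda e_k$ and that every point of $K$ has last coordinate at most $1$. In particular, $e_k\in K^\circ$. Define
$$A:=\{a\in\mathbb R^{k-1}:(a,1)\in\operatorname{conv}(K\cup\{z\})\}.$$
The point $e_k$ lies strictly between $z$ and the interior point $0$ of $K$. So it is interior to $\operatorname{conv}(K\cup\{z\})$, and $A$ is a body in $\mathbb R^{k-1}$.

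*The volume gained.* The cone with base $A\times\{1\}$ and apex $z$ lies in $L$, and it meets $K$ only in its base. Its height is $\lambda-1\ge\theta$. Hence
$$\operatorname{vol}L-\operatorname{vol}K\ \ge\ \frac{\theta}{k}\operatorname{vol}(A). \tag{5}$$

*The polar volume lost.* For $b\in A^\circ$, let $y:=(\theta b,1/\lambda)$. Then $y\cdot z=1$, and $y\cdot(a,1)\le\theta+1/\lambda=1$ for all $a\in A$.

We claim that $y\in K^\circ$. For any $x\in K$, the segment from $x$ to $z$ contains a point $(a,1)=(1-\tau)x+\tau z$ with $a\in A$ and $0\le\tau<1$. Taking the inner product with $y$ gives $(1-\tau)\,y\cdot x+\tau\le1$. So $y\cdot x\le1$, as claimed.

Thus $K^\circ$ contains the cone with base $\theta A^\circ\times\{1/\lambda\}$ and apex $e_k$, whose height is $\theta$. Since $z\in L$, every point of $L^\circ$ has last coordinate at most $1/\lambda$. So this cone meets $L^\circ$ only in its base, and
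$$\operatorname{vol}K^\circ-\operatorname{vol}L^\circ\ \ge\ \frac{\theta^k}{k}\operatorname{vol}(A^\circ). \tag{6}$$

Multiply (5) by (6), and apply Lemma 3 with $d=k-1$. ∎

*Proof of Theorem 3.* Let $K_t:=B+Q_t$. These are nested bodies with $B\subseteq K_t\subseteq2B$ and $h_{K_t}=h_B+h_{Q_t}$. Since $\delta_t>0$, we have $K_{t-1}\ne K_t$.

Let $\lambda_t$ and $\theta_t$ be the parameters of Lemma 4 for the pair $K_{t-1}\subsetneq K_t$. From $h_{K_t}(x_t)\le\lambda_th_{K_{t-1}}(x_t)$ and $h_{K_t}\le2h_B$, we get
$$\theta_t\ \ge\ \frac{h_{K_t}(x_t)-h_{K_{t-1}}(x_t)}{h_{K_t}(x_t)}\ \ge\ \frac{\delta_t}{2}.$$

Put $a_t:=\operatorname{vol}K_t-\operatorname{vol}K_{t-1}$ and $b_t:=\operatorname{vol}K_{t-1}^\circ-\operatorname{vol}K_t^\circ$. Both sums telescope, giving $\sum_ta_t\le2^k\operatorname{vol}B$ and $\sum_tb_t\le\operatorname{vol}B^\circ$. For either choice of $B$, we have $\operatorname{vol}B\cdot\operatorname{vol}B^\circ=4^k/k!$. By Lemma 4 and the Cauchy–Schwarz inequality,
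$$\Big(\sum_t\theta_t^{\gamma}\Big)^2\le k\cdot k!\Big(\frac4\pi\Big)^{k-1}\Big(\sum_t\sqrt{a_tb_t}\Big)^2\le k\Big(\frac4\pi\Big)^{k-1}8^k\le14^{k+1}.$$
The last step uses $k\le(4/3)^{k+1}$ and $\frac43\cdot\frac{32}{\pi}<14$.

The left side equals $\|\theta\|_\gamma^{k+1}$. Hence $\|\theta\|_\gamma\le14$, and so $\|\delta\|_\gamma\le28$. ∎

### C.3 The Measure of a Cap

**Lemma 5.** *Let $Y$ be uniform on $[1,2]^k$, let $u\in\mathbb R^k_{\ge0}$ be a Euclidean unit vector, and let $0<\delta\le1$. Then*
$$\Pr\big[u\cdot Y>(1-\delta)\|Y\|_2\big]\le(550\,\delta)^{(k-1)/2}.$$

*Proof.* On this event, the distance from $Y$ to the line spanned by $u$ is at most $\|Y\|_2\sqrt{2\delta}\le\sqrt{8k\delta}$. Also, $u\cdot Y$ lies in $[\,|u|,2|u|\,]$, an interval of length at most $\sqrt k$. So the event confines $Y$ to a cylinder of radius $\sqrt{8k\delta}$ and length at most $\sqrt k$.

The cube $[1,2]^k$ has volume $1$, and the Euclidean unit ball in $\mathbb R^d$ has volume at most $(2\pi e/d)^{d/2}$. The probability is therefore at most
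$$\sqrt k\,\Big(\frac{16\pi e\,k\,\delta}{k-1}\Big)^{(k-1)/2}\le(64\pi e\,\delta)^{(k-1)/2},$$
where we used $k\le2^{k-1}$ and $k/(k-1)\le2$. Finally, $64\pi e<550$. ∎
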